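\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\defin}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\StrMC}{\mathsf{StrMC}}
\newcommand{\SSMC}{\mathsf{SSMC}}
\newcommand{\CMC}{\mathsf{CMC}}
\newcommand{\PreNet}{\mathsf{PreNet}}
\newcommand{\Petri}{\mathsf{Petri}}
\newcommand{\SNet}{\Sigma\text{-}\mathsf{net}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\pet}{\mathrm{pet}}
\newcommand{\atom}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Executions of Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

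\begin{document}

\begin{abstract}
Baez, Genovese, Master and Shulman proved that $\Sigma$-nets generate symmetric strict monoidal categories by a left adjoint functor. We give a direct proof that takes less than a page. Following Birkhoff's construction of free algebras, we write down the formal executions of a net and identify two of them when no interpretation of the net can tell them apart. All the required equations then hold for the same reason, and we need no graphs, props, colimits or existence theorems for free structures. The argument also builds the other free monoidal categories in their framework, and we recover their whole diagram of adjunctions with its commutativity properties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Here is a net whose only transition consumes two tokens from its only place:
\[
\begin{tikzpicture}[>=stealth,thick]
  \node[circle,draw=blue!75,fill=blue!20,minimum size=7mm,inner sep=0pt] (p) at (0,0) {$\bullet\bullet$};
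  \node[rectangle,draw=black!75,fill=black!20,minimum width=2mm,minimum height=5mm] (t) at (2,0) {};
  \draw[->,bend left] (p) to (t);
  \draw[->,bend right] (p) to (t);
\end{tikzpicture}
\]
Does it matter which token goes along which arc? For a Petri net it does not, and for a pre-net it does. A $\Sigma$-net lets each transition answer for itself, by specifying how permutations act on it.

Since Meseguer and Montanari \cite{MM}, it has been usual to organize the executions of a net into a monoidal category, where composition runs them in sequence and the tensor product runs them in parallel. For $\Sigma$-nets the appropriate categories are symmetric strict monoidal categories (SSMCs). The central theorem of Baez, Genovese, Master and Shulman \cite[Theorem 7.7]{BGMS} says that the forgetful functor from SSMCs to $\Sigma$-nets has a left adjoint.

To construct this adjoint, one must decide when two executions are equal. There must be enough equalities to make an SSMC, but few enough that every interpretation of the net respects them. We take the second requirement as the definition: \emph{two executions are equal when they are equal in every interpretation}. The first requirement then takes care of itself, because interpretations take values in SSMCs.

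This device is Birkhoff's construction of the free algebra for a class of algebras \cite{Birkhoff}; see also \cite[Chapter II, \S10]{BS}. We claim no novelty for the device or for the theorem. Our contribution is to show that the device applies directly to the maps from a $\Sigma$-net to SSMCs, and that it replaces all the machinery of the earlier proofs.

\section{The cast}
\label{sec:cast}

The theorem is the middle column of the following diagram, which is due to \cite{BGMS}:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[row sep=huge,column sep=huge]
  \StrMC \ar[r,shift left,"F_{\StrMC}"] \ar[d,shift left,"U_{\PreNet}"] &
  \SSMC \ar[l,shift left,"U_{\StrMC}"] \ar[r,shift left,"F_{\SSMC}"] \ar[d,shift left,"U"] &
  \CMC \ar[l,shift left,"U_{\SSMC}"] \ar[d,shift left,"U_{\Petri}"] \\
  \PreNet \ar[u,shift left,"F_{\PreNet}"] \ar[r,shift left=3,"F_{\pre}"] \ar[r,shift right=3,"H_{\pre}"'] &
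  \SNet \ar[u,shift left,"F"] \ar[l,"G_{\pre}" description] \ar[r,shift left,"F_{\pet}"] &
  \Petri \ar[u,shift left,"F_{\Petri}"] \ar[l,shift left,"G_{\pet}"]
\end{tikzcd}
\end{equation}
The upper row consists of small categories with extra structure, and functors preserving that structure strictly:
\begin{itemize}
\item $\StrMC$ has strict monoidal categories as its objects.
\item $\SSMC$ has SSMCs: strict monoidal categories equipped with a symmetry.
\item $\CMC$ has \defin{commutative monoidal categories}: SSMCs whose symmetries are identities.
\end{itemize}
The lower row consists of nets. Each net has a set $S$ of \defin{places}, and some \defin{transitions}:
\begin{itemize}
\item A \defin{pre-net} $Q$ has a set $Q(a,b)$ of transitions for each pair of words $a,b$ in the free monoid $S^*$.
\item A $\Sigma$-net is a pre-net on whose transitions permutations act, as we explain in Section~\ref{sec:sigma}.
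\item A \defin{Petri net} $R$ has a set $R(m,n)$ of transitions for each pair of multisets $m,n$ in the free commutative monoid $\N[S]$.
\end{itemize}
A morphism of pre-nets or Petri nets maps places to places and transitions to transitions, preserving sources and targets.

We define $U$ in Section~\ref{sec:sigma} and construct $F$ in Section~\ref{sec:main}. These two sections are all that the theorem needs. Section~\ref{sec:perspectives} takes a closer look at the resulting category, Section~\ref{sec:others} supplies the rest of \eqref{eq:diagram}, and Section~\ref{sec:earlier} compares our proof with those of \cite{BGMS}, of Kock \cite{Kock}, and of others.

\section{\texorpdfstring{$\Sigma$-nets}{Sigma-nets}}
\label{sec:sigma}

An SSMC has a monoid of objects, with product $\otimes$ and unit $I$. Its morphisms can be composed and tensored, and they include identities $1_x$ and symmetries $\sigma_{x,y}\maps x\otimes y\to y\otimes x$. The axioms are as follows, with $f\maps x\to y$ and $f'\maps x'\to y'$ in the last line:
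\begin{equation}\label{eq:axioms}
\begin{gathered}
 (h\circ g)\circ f=h\circ(g\circ f),\qquad 1\circ f=f=f\circ 1,\\
 (f\otimes g)\otimes h=f\otimes(g\otimes h),\qquad 1_I\otimes f=f=f\otimes 1_I,\\
 1_x\otimes 1_y=1_{x\otimes y},\qquad (g\circ f)\otimes(g'\circ f')=(g\otimes g')\circ(f\otimes f'),\\
 \sigma_{y,x}\circ\sigma_{x,y}=1_{x\otimes y},\qquad \sigma_{x,y\otimes z}=(1_y\otimes\sigma_{x,z})\circ(\sigma_{x,y}\otimes 1_z),\\
 \sigma_{y,y'}\circ(f\otimes f')=(f'\otimes f)\circ\sigma_{x,x'}.
\end{gathered}
\end{equation}
For the main proof, it matters only that these are equations.

Given a set $S$, let $PS$ be the SSMC of words and permutations. Its monoid of objects is $S^*$, with unit the empty word $\epsilon$, and a morphism $p_1\cdots p_n\to q_1\cdots q_n$ is a permutation $\pi$ of $\{1,\dots,n\}$ with $q_{\pi(i)}=p_i$ for all $i$. This is the free SSMC on $S$: for any SSMC $C$, each function $S\to\ob C$ extends uniquely to a strict symmetric monoidal functor $PS\to C$. That is a form of Mac Lane's coherence theorem \cite[XI.1]{ML}, and it is needed to define $U$, so it is already part of the statement we are proving. For a function $g\maps S\to S'$ we also write $g$ for the induced functor $Pg\maps PS\to PS'$.

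\begin{defn}
A \defin{$\Sigma$-net} is a set $S$ with a functor $N\maps PS\op\times PS\to\Set$. We call $t\in N(a,b)$ a transition $t\maps a\to b$. The result of acting on $t$ by permutations $\pi\maps a'\to a$ and $\rho\maps b\to b'$ is written $\rho\cdot t\cdot\pi\maps a'\to b'$. A morphism $(S,N)\to(S',N')$ in $\SNet$ consists of a function $g\maps S\to S'$ and functions $\alpha\maps N(a,b)\to N'(ga,gb)$ such that
\[ \alpha(\rho\cdot t\cdot\pi)=g\rho\cdot\alpha(t)\cdot g\pi. \]
\end{defn}

This is the definition in \cite{BGMS}, except that we list the two factors in the other order.

\begin{ex}\label{ex:swap}
The picture in Section~\ref{sec:intro} has two readings as a $\Sigma$-net with one place $p$, both given in \cite[Section 5]{BGMS}. In the first, $N(pp,\epsilon)$ has one element, which the swap $\sigma_{p,p}$ fixes. In the second, it has two elements, which the swap exchanges.
\end{ex}

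\begin{defn}
For an SSMC $C$, let $e_C\maps P(\ob C)\to C$ extend the identity function on $\ob C$. The $\Sigma$-net $UC$ has $\ob C$ as its set of places, and
\[ UC(a,b)=C(e_Ca,e_Cb),\qquad \rho\cdot f\cdot\pi=e_C(\rho)\circ f\circ e_C(\pi). \]
For $K\maps C\to D$ in $\SSMC$, the morphism $UK$ applies $K$ to places and transitions. It respects the action because $K\circ e_C$ and $e_D\circ P(\ob K)$ extend the same function. This defines the functor $U\maps\SSMC\to\SNet$.
\end{defn}

In a morphism $(g,\alpha)\maps N\to UC$, the function $g\maps S\to\ob C$ carries the same information as its unique extension $e_C\circ Pg\maps PS\to C$. So such a morphism is exactly the following thing.

\begin{defn}\label{def:interp}
An \defin{interpretation} of $N$ in an SSMC $C$ is a strict symmetric monoidal functor $\varphi\maps PS\to C$ together with a morphism $\varphi(t)\maps\varphi a\to\varphi b$ for each transition $t\maps a\to b$, such that
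\[ \varphi(\rho\cdot t\cdot\pi)=\varphi(\rho)\circ\varphi(t)\circ\varphi(\pi). \]
\end{defn}

Composing the morphism $N\to UC$ with $UK$ gives the interpretation $K\varphi$, obtained by applying $K$ to all the data of $\varphi$.

\section{Construction of the adjunction}
\label{sec:main}

\begin{thm}\label{thm:main}
There is an adjunction
\[
\begin{tikzcd}[column sep=large]
  \SNet \ar[r,bend left,"F"] \ar[r,phantom,"\bot"] & \SSMC. \ar[l,bend left,"U"]
\end{tikzcd}
\]
The objects of $FN$ are the words of places of $N$. Its morphisms are generated, under composition and tensor product, by permutations and transitions.
\end{thm}

\begin{proof}
Fix a $\Sigma$-net $(S,N)$. By the description of adjunctions through universal arrows \cite[IV.1]{ML}, it suffices to find an SSMC $FN$ and an interpretation $\eta$ of $N$ in $FN$ such that every interpretation $\varphi$ of $N$, in any SSMC $C$, equals $K\eta$ for a unique $K\maps FN\to C$ in $\SSMC$.

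\smallskip\noindent\emph{Terms.} We define \defin{terms}, each with a source and target in $S^*$, by induction:
\begin{itemize}
\item each permutation or transition $u\maps a\to b$ gives a term $\atom{u}\maps a\to b$;
\item terms $f\maps a\to b$ and $g\maps b\to c$ give a term $g\circ f\maps a\to c$;
\item terms $f\maps a\to b$ and $f'\maps a'\to b'$ give a term $f\otimes f'\maps aa'\to bb'$.
\end{itemize}
An interpretation $\varphi$ in $C$ gives each term $f\maps a\to b$ a \defin{value} $\varphi(f)\maps\varphi a\to\varphi b$: replace each $\atom{u}$ by $\varphi(u)$ and carry out the operations in $C$. Write $f\approx g$ when $f$ and $g$ have the same source and target, and
\[ \varphi(f)=\varphi(g)\quad\text{for every interpretation $\varphi$ of $N$ in every SSMC.} \]
This is an equivalence relation on the set of terms. It is compatible with $\circ$ and $\otimes$, since the value of a term depends only on the values of its parts.

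\smallskip\noindent\emph{The category.} Let $FN$ have $S^*$ as its monoid of objects and the equivalence classes $[f]$ as its morphisms, with the induced operations $\circ$ and $\otimes$. As identities and symmetries take the classes of $\atom{1_a}$ and $\atom{\sigma_{a,b}}$, whose values under any $\varphi$ are $1_{\varphi a}$ and $\sigma_{\varphi a,\varphi b}$. Now consider any instance of an axiom \eqref{eq:axioms}, with its morphisms represented by terms. The two sides are terms with the same source and target. Under any interpretation in any $C$, their values are the two sides of an instance of the same axiom in $C$, and so are equal. Hence the two sides are equivalent, and $FN$ is an SSMC.

\smallskip\noindent\emph{The unit.} Let $\eta$ be the identity on words, and put $\eta(u)=[\atom{u}]$ for each permutation or transition $u$. It preserves identities and symmetries by definition. Also, whenever they make sense,
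\begin{equation}\label{eq:unit}
 \atom{\rho\circ\pi}\approx\atom{\rho}\circ\atom{\pi},\qquad
 \atom{\rho\otimes\pi}\approx\atom{\rho}\otimes\atom{\pi},\qquad
 \atom{\rho\cdot t\cdot\pi}\approx\atom{\rho}\circ\atom{t}\circ\atom{\pi},
\end{equation}
since Definition~\ref{def:interp} requires every interpretation to give both sides the same value. Thus $\eta$ is an interpretation.

\smallskip\noindent\emph{The universal property.} Given an interpretation $\varphi$ in $C$, put $Ka=\varphi a$ and $K[f]=\varphi(f)$. This is well defined by the definition of $\approx$. It is a strict symmetric monoidal functor by the definition of value, and $K\eta=\varphi$. Conversely, the equation $K\eta=\varphi$ determines $K$ on objects and on the morphisms $[\atom{u}]$, which generate all the others.
\end{proof}

\begin{rmk}
There is no problem of size. The interpretations form a proper class, but we use them only to cut out a subset of the set of pairs of terms. So $FN$ is small.
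\end{rmk}

\section{Perspectives on the free category}
\label{sec:perspectives}

The theorem is now proved. Since our notion of equality refers to all SSMCs at once, one might fear that it is hard to use. We give two illustrations of how to use it. In each, one well-chosen interpretation is enough.

\begin{prop}\label{prop:presentation}
The relation $\approx$ is the smallest equivalence relation on terms that is compatible with $\circ$ and $\otimes$ and contains all instances of \eqref{eq:axioms} and \eqref{eq:unit}.
\end{prop}

\begin{proof}
Call this smallest relation $\equiv$. We saw above that $\approx$ has the listed properties, so $f\equiv g$ implies $f\approx g$. Conversely, the terms modulo $\equiv$ form an SSMC, in which $N$ has an interpretation sending each term to its own class. So $f\approx g$ implies $f\equiv g$.
\end{proof}

\begin{prop}\label{prop:injective}
For all words $a,b$, the map $\eta\maps PS(a,b)\sqcup N(a,b)\to FN(a,b)$ is injective. In particular, $\eta(\rho)\circ\eta(t)\circ\eta(\pi)=\eta(t)$ if and only if $\rho\cdot t\cdot\pi=t$.
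\end{prop}

\begin{proof}
We imitate a square-zero extension of rings. Let $C$ have $S^*$ as its monoid of objects, with
\[ C(a,b)=PS(a,b)\sqcup N(a,b)\sqcup\{0\}. \]
Identities, symmetries and operations on permutations are those of $PS$. A transition is composed with a permutation using the action, and $t\otimes 1_\epsilon=1_\epsilon\otimes t=t$. All other composites and tensor products are $0$.

In each equation of \eqref{eq:axioms}, every morphism variable that occurs does so exactly once on each side. If all the variables are permutations, the equation holds in $PS$. If one is $0$, or two are transitions, both sides are $0$. Suppose that one is a transition $t$ and the rest are permutations. A side is then $0$ exactly when some subexpression containing $t$ is tensored with a permutation of a nonempty word. This happens exactly when the source of that side is longer than the source of $t$, so it happens on both sides or on neither. If on neither, all such tensor factors are $1_\epsilon$, and the equation follows from the functoriality of $N$ and from $\sigma_{a,\epsilon}=\sigma_{\epsilon,a}=1_a$.

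So $C$ is an SSMC. The inclusion of permutations and transitions into $C$ is an interpretation, it is injective, and it factors through $\eta$.
\end{proof}

Thus in Example~\ref{ex:swap}, exchanging the two tokens before firing changes the execution in the second net, but not in the first.

\section{Description of the other adjunctions}
\label{sec:others}

The rest of \eqref{eq:diagram} can be obtained just as directly. The statements in this section all appear in \cite{BGMS}; for the two outer columns see also \cite{Master}, and for their origins \cite{BMMS,MM}.

The functor $U_{\StrMC}$ forgets symmetries, and $U_{\SSMC}$ is the inclusion. The nets $U_{\PreNet}C$ and $U_{\Petri}C$ have the objects of $C$ as places. Their transitions between two words or multisets are the morphisms of $C$ between the corresponding tensor products.

\begin{prop}
The functors $U_{\PreNet}$, $U_{\Petri}$, $U_{\StrMC}$ and $U_{\SSMC}$ have left adjoints.
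\end{prop}

\begin{proof}
Let $V$ be one of these functors and $X$ an object of its codomain. An interpretation of $X$ now means a morphism $X\to VC$. We repeat the proof of Theorem~\ref{thm:main} with a monoid $M$ in place of $S^*$, and with the following generators $u$:
\[
\begin{array}{l|l|l|l}
 V & X & M & u\\ \hline
 U_{\PreNet} & \text{pre-net} & S^* & \text{transitions of }X\\
 U_{\Petri} & \text{Petri net} & \N[S] & \text{transitions of }X\\
 U_{\StrMC} & \text{strict monoidal category} & \ob X & \text{morphisms of }X\\
 U_{\SSMC} & \text{SSMC} & \text{abelianization of }\ob X & \text{morphisms of }X
\end{array}
\]
Terms have sources and targets in $M$. They are built by $\circ$ and $\otimes$ from the symbols $\atom{u}$, symbols $1_m$ for $m\in M$ and, in the third row, symbols $\sigma_{m,n}$. An interpretation induces a homomorphism $M\to\ob C$ and gives each term a value, so we can define $\approx$ as before.

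Each axiom required of the quotient is an equation between terms with the same source and target, and holds in every interpretation, so it holds in the quotient. In the second and fourth rows this includes $f\otimes g=g\otimes f$, whose sides have the same source and target because $M$ is commutative.

Let $\eta$ send each place or object to its image in $M$, and $u$ to $[\atom{u}]$. In the first two rows this is an interpretation with nothing to check. In the last two, $\eta$ must preserve identities, composites, tensor products and, in the fourth row, symmetries. These are again equations between terms with the same source and target that hold in every interpretation. Finally, taking values gives the factorization $\varphi=K\eta$. It is unique because the places or objects of $X$ generate $M$, and $K$ must preserve identities, symmetries where present, $\circ$ and $\otimes$.
\end{proof}

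\begin{prop}
The functor $G_{\pre}\maps\SNet\to\PreNet$ that forgets the action has a left adjoint $F_{\pre}$ and a right adjoint $H_{\pre}$.
\end{prop}

\begin{proof}
Both adjoints keep the places of a pre-net $Q$. A transition $a'\to b'$ of $F_{\pre}Q$ is a triple $(\rho,t,\pi)$ with $t\in Q(a,b)$ and permutations $\pi\maps a'\to a$ and $\rho\maps b\to b'$. Permutations act by composition. A morphism $(g,\alpha)\maps Q\to G_{\pre}N$ extends along $t\mapsto(1,t,1)$ to a unique morphism of $\Sigma$-nets, namely $(\rho,t,\pi)\mapsto g\rho\cdot\alpha(t)\cdot g\pi$.

A transition $a\to b$ of $H_{\pre}Q$ is a family $x$ of elements $x_{\rho,\pi}\in Q(a',b')$, indexed by all permutations $\pi\maps a'\to a$ and $\rho\maps b\to b'$. The action is
\[ (\rho_0\cdot x\cdot\pi_0)_{\rho,\pi}=x_{\rho\circ\rho_0,\;\pi_0\circ\pi}. \]
Suppose that $(g,\beta)\maps N\to H_{\pre}Q$ lifts a morphism $(g,\alpha)\maps G_{\pre}N\to Q$ along $x\mapsto x_{1,1}$. Since $\beta$ respects the action,
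\[ \beta(t)_{g\rho,\,g\pi}=\alpha(\rho\cdot t\cdot\pi). \]
Each permutation into or out of a word $ga$ is the image of a unique permutation into or out of $a$. So this formula defines exactly one $\beta$, and by the formula for the action it is a morphism of $\Sigma$-nets lifting $\alpha$.
\end{proof}

Write $|a|\in\N[S]$ for the multiset underlying a word $a$. For a Petri net $R$, let $G_{\pet}R$ be the $\Sigma$-net with the same places and with $G_{\pet}R(a,b)=R(|a|,|b|)$, where permutations act as identity functions.

\begin{prop}\label{prop:pet}
The functor $G_{\pet}$ has a left adjoint $F_{\pet}$, and is fully faithful.
\end{prop}

\begin{proof}
Let $F_{\pet}N$ have the places of $N$, and let its transitions be the orbits of transitions of $N$, the orbit of $t\maps a\to b$ going from $|a|$ to $|b|$. A morphism $N\to G_{\pet}R$ is a map of places together with a map of transitions that is constant on orbits and preserves source and target multisets. This is the same as a morphism $F_{\pet}N\to R$. Any two orderings of a multiset differ by a permutation, so each transition of $R$ gives exactly one orbit in $G_{\pet}R$. Hence the counit is invertible, and $G_{\pet}$ is fully faithful.
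\end{proof}

The compatibility of these functors now follows formally, much as in \cite{BGMS}.

\begin{prop}
There are natural isomorphisms
\begin{gather*}
 F\circ F_{\pre}\cong F_{\StrMC}\circ F_{\PreNet},\qquad
 F_{\SSMC}\circ F\cong F_{\Petri}\circ F_{\pet},\\
 F_{\SSMC}\circ F\circ G_{\pet}\cong F_{\Petri}.
\end{gather*}
\end{prop}

\begin{proof}
By definition $G_{\pre}\circ U=U_{\PreNet}\circ U_{\StrMC}$. If $C$ is commutative then $e_C$ sends every permutation to an identity, since permutations are generated by symmetries. So also $U\circ U_{\SSMC}=G_{\pet}\circ U_{\Petri}$. Taking left adjoints gives the first two isomorphisms. The third follows from the second, because $F_{\pet}\circ G_{\pet}\cong 1$ by Proposition~\ref{prop:pet}.
\end{proof}

\section{Relation to earlier constructions}
\label{sec:earlier}

We know of four other routes to Theorem~\ref{thm:main}.

\begin{description}
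\item[Duoids] The proof in \cite{BGMS} factors $U$ through colored props and works fiberwise over the set of places. It identifies props with commutative duoids in a duoidal category of profunctors, obtains free duoids from Lack's theorem on free monoids \cite{Lack}, and reassembles the fibers. We use none of these steps.

\item[Graphs] Kock \cite{Kock}, who calls $\Sigma$-nets digraphical species, builds free props from acyclic graphs. Earlier, Hackney and Robertson \cite[Theorem 14 and Section 2]{HR} constructed free props on ``megagraphs'', which are essentially $\Sigma$-nets, and a left adjoint from props to SSMCs. The composite of their two adjunctions already gives the theorem. This route yields a combinatorial model, but one must define the operations on graphs and show that a graph has a value independent of how it is cut into pieces. A term comes already cut into pieces.

\item[Existence theorems] One can appeal to the adjoint functor theorem \cite[V.6]{ML}, or to free models of typed Lawvere theories, as is done for props in \cite[Appendix B]{BCR}. One can also combine the presheaf description of $\SNet$ in \cite{BGMS} with the cocompleteness of $\SSMC$ \cite[Section 4]{EM}. Such proofs are brief because the construction takes place inside the cited theorem. Ours contains the whole construction, and has no limits, colimits or solution sets to check.

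\item[Presentations] The closest route takes terms modulo the congruence generated by a list of equations. This is standard for nets \cite{MM} and for props \cite[\S3.2]{FD}, and for $\Sigma$-nets it would produce the relation $\equiv$ of Proposition~\ref{prop:presentation}. We take the terms from this tradition, and our saving over it is smaller than over the other routes. It lies in not generating a congruence: no list of equations enters the definition of $FN$, and no soundness argument is needed to show that $K$ is well defined. The presentation becomes a corollary.
\end{description}

\section{Conclusion and future work}

The execution semantics of $\Sigma$-nets exists because the axioms of an SSMC, and the conditions on an interpretation, are equations between terms. The same observation accounts for all five left adjoints in \eqref{eq:diagram} that take values in monoidal categories.

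Our construction does not by itself decide whether two given executions are equal; graphical models remain the natural tool for that. On the other hand, it barely depends on which axioms are imposed. It would be interesting to use it for nets with further equational structure, such as tokens that can be copied or discarded.

\begin{thebibliography}{99}

\bibitem{BCR} J.~C.~Baez, B.~Coya and F.~Rebro, Props in network theory, \emph{Theory Appl.\ Categ.} \textbf{33} (2018), 727--783. arXiv:1707.08321.

\bibitem{BGMS} J.~C.~Baez, F.~Genovese, J.~Master and M.~Shulman, Categories of nets, \emph{Proc.\ 36th ACM/IEEE Symposium on Logic in Computer Science}, 2021, 1--13. Numbering follows arXiv:2101.04238.

\bibitem{Birkhoff} G.~Birkhoff, On the structure of abstract algebras, \emph{Proc.\ Cambridge Philos.\ Soc.} \textbf{31} (1935), 433--454.

\bibitem{BMMS} R.~Bruni, J.~Meseguer, U.~Montanari and V.~Sassone, Functorial models for Petri nets, \emph{Inform.\ and Comput.} \textbf{170} (2001), 207--236.

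\bibitem{BS} S.~Burris and H.~P.~Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{EM} A.~D.~Elmendorf and M.~A.~Mandell, Permutative categories, multicategories and algebraic $K$-theory, \emph{Algebr.\ Geom.\ Topol.} \textbf{9} (2009), 2391--2441. arXiv:0710.0082.

\bibitem{FD} M.~Fiore and M.~Devesas Campos, The algebra of directed acyclic graphs, 2013. arXiv:1303.0376.

\bibitem{HR} P.~Hackney and M.~Robertson, On the category of props, \emph{Appl.\ Categ.\ Structures} \textbf{23} (2015), 543--573. arXiv:1207.2773.

\bibitem{Kock} J.~Kock, Whole-grain Petri nets and processes, \emph{J.\ ACM} \textbf{70} (2022), Article 1. arXiv:2005.05108.

\bibitem{Lack} S.~Lack, Note on the construction of free monoids, \emph{Appl.\ Categ.\ Structures} \textbf{18} (2010), 17--29. arXiv:0802.1946.

\bibitem{ML} S.~Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

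\bibitem{Master} J.~Master, Petri nets based on Lawvere theories, \emph{Math.\ Structures Comput.\ Sci.} \textbf{30} (2020), 833--864. arXiv:1904.09091.

\bibitem{MM} J.~Meseguer and U.~Montanari, Petri nets are monoids, \emph{Inform.\ and Comput.} \textbf{88} (1990), 105--155.

\end{thebibliography}

\end{document}
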